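\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[The Erd\H{o}s--Fuchs Theorem for Two Sequences]{On a Theorem of Erd\H{o}s and Fuchs for Two Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Fuchs showed that the number of pairwise sums up to $x$ from a sequence cannot stay very close to $cx$. S\'ark\"ozy and Horv\'ath extended this to sums from two sequences whose terms are close together. We determine how close they need to be. An error term $o(x^{1/4})$ is impossible if $a_n-b_n=o(\sqrt{a_n})$, but there are sequences with $a_n-b_n=O(\sqrt{a_n})$ for which the error term is $O(x^{1/4-\delta})$.
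\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let
\begin{equation}\label{R} R(x)=\sum_{a_m+b_n\le x}1, \qquad E(x)=R(x)-cx, \end{equation}
where $c>0$ is a constant and $(a_n)$, $(b_n)$ are nondecreasing sequences of nonnegative real numbers tending to infinity. We denote their counting functions by $A(x)$ and $B(x)$. When both sequences are the squares, $R(x)$ counts the lattice points in a quarter of a disc, and Hardy \cite{Hardy} and Landau showed that the error term for the whole disc is not $o(x^{1/4})$. In 1956 Erd\H{o}s and Fuchs \cite{EF} found that, apart from a factor $(\log x)^{-1/2}$, the same holds for every sequence. This factor was removed by Jurkat (unpublished) and by Montgomery and Vaughan \cite{MV}. In the earlier results that we quote, the sequences are strictly increasing sequences of integers.

\begin{theorem*}[Erd\H{o}s-Fuchs, Jurkat, Montgomery-Vaughan] If $a_n=b_n$ for all $n$, then we cannot have
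\begin{equation}\label{small} E(x)=o(x^{1/4}). \end{equation}
\end{theorem*}

The exponent $1/4$ is correct here, since Ruzsa \cite{Ruzsa} constructed a sequence with $E(x)\ll x^{1/4}\log x$; see also \cite{YZ}. Mean square versions of the theorem are due to Bateman \cite{Bateman} and to Chen and Tang \cite{CT}.

For two different sequences some hypothesis is needed. In a well-known example $(a_n)$ runs through the sums of distinct powers of $4$, including $0$, and $b_n=2a_n$. Every nonnegative integer then has exactly one representation, and $R(x)-x$ is bounded. S\'ark\"ozy \cite{Sarkozy} proved in 1980 that this cannot happen if the sequences are close enough.

\begin{theorem*}[S\'ark\"ozy] If $a_n-b_n=o(\sqrt{a_n}/\log a_n)$, then we cannot have $E(x)=o(x^{1/4}(\log x)^{-1/2})$.
\end{theorem*}

Horv\'ath \cite{Horvath} removed both logarithms at the cost of a second hypothesis.

\begin{theorem*}[Horv\'ath] If
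\begin{equation}\label{H} a_n-b_n=o(\sqrt{a_n}) \qquad\text{and}\qquad A(x)-B(x)=O(1), \end{equation}
then \eqref{small} cannot hold.
\end{theorem*}

Dai and Pan \cite{DP} showed that \eqref{H} may be replaced by $a_n-b_n=o(a_n^{1/2-\alpha})$ and $A(x)-B(x)\ll x^{\alpha}$, for any $0\le\alpha\le 1/4$, and they obtained the conclusion in mean square. None of these results allows $|a_n-b_n|$ to be as large as $\sqrt{a_n}$, while in the example above it is as large as $a_n$. This leaves the question of where between these sizes the Erd\H{o}s--Fuchs theorem breaks down. As far as we know, it has not even been decided whether $a_n\sim b_n$ is sufficient.

In this paper we answer this question. We first show that the second hypothesis in \eqref{H} is unnecessary, and that a small constant is allowed in the first.

\begin{Theorem}\label{thm1} There is an absolute constant $\kappa>0$ such that, if
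\begin{equation}\label{close} \limsup_{n\to\infty}\frac{|a_n-b_n|}{\sqrt{a_n}}<\frac{\kappa}{\sqrt c}, \end{equation}
then we cannot have
\begin{equation}\label{ms} \int_0^X E(x)^2\,dx=o(X^{3/2}). \end{equation}
In particular, \eqref{small} cannot hold.
\end{Theorem}

This contains the theorems of S\'ark\"ozy and Horv\'ath, and the results of Dai and Pan on two sequences. Our main result is that the conclusion is false, and by a power of $x$, when $\kappa$ is replaced by a large constant.

\begin{Theorem}\label{thm2} There is an absolute constant $\delta>0$ with the following property. For every $c>0$ there are strictly increasing sequences of positive integers
\begin{equation}\label{near} a_n=\frac{\pi}{4c}n^2+O(n), \qquad b_n=\frac{\pi}{4c}n^2+O(n), \end{equation}
for which
\begin{equation}\label{saving} R(x)=cx+O(x^{1/4-\delta}). \end{equation}
\end{Theorem}

The sequences in \eqref{near} satisfy $a_n-b_n=O(\sqrt{a_n})$ and $A(x)-B(x)=O(1)$. Thus $o$ cannot be changed to $O$ in Horv\'ath's theorem, even if its second hypothesis is kept. As an application, the lower bound in the circle problem does not survive bounded movements of the rows and columns of the lattice.

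\begin{corollary}\label{cor} There are strictly increasing real sequences $x_m=m+O(1)$ and $y_n=n+O(1)$, indexed by $m,n\in\Z$, such that for $r\ge1$
\[ \#\{(m,n): x_m^2+y_n^2\le r^2\}=\pi r^2+O(r^{1/2-2\delta}). \]
\end{corollary}

To describe the construction we take $c=\pi/4$, and write
\[ \lambda(x)=\frac1{2\sqrt x},\qquad f*g(x)=\int_0^x f(x-y)g(y)\,dy,\qquad e(u)=e^{2\pi i u}. \]
If $A(x)=\sqrt x+\Delta_A(x)$ and $B(x)=\sqrt x+\Delta_B(x)$, then
\begin{equation}\label{three} E=\Delta_A*\lambda+\Delta_B*\lambda+\Delta_A*d\Delta_B, \end{equation}
and one expects fluctuations of size $x^{1/4}$ from each of the three terms. We use the Chinese remainder theorem to round $\sqrt x$ to integers in such a way that the rounding error is locally a sum of boundedly many periodic functions. The periods are rational for one sequence and irrational for the other, which makes the last term in \eqref{three} small. The first term is still large, but near $x$ it involves only a few frequencies. We cancel each of them by moving the terms $b_n$ of size about $x^{7/8}$ very slightly, and we treat the second term in the same way. High frequencies are removed by a small random perturbation. The use of random sequences in this subject goes back to Ruzsa \cite{Ruzsa}, and, as in Yang and Zhao \cite{YZ}, we control them with McDiarmid's inequality.

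Our value of $\delta$ is small and we have not tried to optimize it. We do not know whether $E(x)\ll x^{\epsilon}$ is possible for sequences satisfying \eqref{near}, nor what the largest admissible $\kappa$ in Theorem \ref{thm1} is.

\section{Proof of Theorem \ref{thm1}}

We work with the sum and the difference of the two generating functions, as in \cite{Horvath} and \cite{DP}. In place of the differentiation used in \cite{MV} we compare two vertical lines; a similar device appears in \cite{Yan}.

\begin{proof}[Proof of Theorem \ref{thm1}]
On multiplying both sequences by $c$ we may take $c=1$. Suppose that \eqref{ms} holds. Since $R$ is nondecreasing, this gives $R(x)\sim x$. Since $a_n\sim b_n$, we have $B(x/2)\le A(x)\le B(2x)$ for large $x$, and hence $R(x/2)\le A(x)^2\le R(3x)$. The same applies to $B$, and therefore for large $x$
\begin{equation}\label{size} \tfrac12\sqrt x\le A(x),\,B(x)\le 2\sqrt x. \end{equation}
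For $\operatorname{Re}z>0$ let
\[ S(z)=\sum_n(e^{-a_nz}+e^{-b_nz}),\qquad D(z)=\sum_n(e^{-a_nz}-e^{-b_nz}),\qquad \mathcal E(z)=\int_0^\infty E(x)e^{-xz}\,dx. \]
Then
\begin{equation}\label{identity} S(z)^2=\frac4z+4z\mathcal E(z)+D(z)^2. \end{equation}

Let $K\ge1$ be a constant to be chosen. For large $N$ put $h=\sqrt N/K$ and $z_j=j/N+it$, and define
\[ V(N):=\int_{-\infty}^\infty\left(|S(z_1)|^2-|S(z_2)|^2\right)e^{-h^2t^2/2}\,dt. \]
Expanding the squares, we have
\begin{equation}\label{V} V(N)=\frac{\sqrt{2\pi}}{h}\sum_{s,s'}e^{-(s-s')^2/2h^2}\left(e^{-(s+s')/N}-e^{-2(s+s')/N}\right), \end{equation}
where $s$ and $s'$ run through the terms of both sequences, with multiplicity. Every summand is nonnegative. By \eqref{size} at least $\frac12\sqrt N$ terms lie in $(N,25N]$, so the diagonal gives the lower bound in
\begin{equation}\label{Vbounds} c_1K\le V(N)\ll K\sqrt N, \end{equation}
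with an absolute constant $0<c_1\le1$. The upper bound follows from $S(1/N)\ll\sqrt N$.

We now estimate $V(N)$ using \eqref{identity}. We have $\int_{-\infty}^\infty(|z_1|^{-1}-|z_2|^{-1})\,dt=2\log2$. By the Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{ms},
\[ \int_{-\infty}^\infty|z_j\mathcal E(z_j)|e^{-h^2t^2/2}\,dt\ll h^{-3/2}\left(\int_0^\infty E(x)^2e^{-2x/N}\,dx\right)^{1/2}=o(1) \]
for $j=1,2$. Thus
\begin{equation}\label{Vupper} V(N)\le 8\log2+o(1)+\sum_{j=1}^2\int_{-\infty}^\infty|D(z_j)|^2e^{-h^2t^2/2}\,dt. \end{equation}

By \eqref{close} there is an $n_0$ such that for $n>n_0$
\[ |a_n-b_n|\le2\kappa\sqrt{\min(a_n,b_n)},\qquad \min(a_n,b_n)\ge\tfrac34\max(a_n,b_n). \]
Putting $a_n(\tau)=(1-\tau)a_n+\tau b_n$, we have
\[ D(z)=z\int_0^1\sum_{n>n_0}(b_n-a_n)e^{-a_n(\tau)z}\,d\tau+O(|z|), \]
where the last constant depends on the sequences. We apply Cauchy--Schwarz in $\tau$, use the bound $|z_j|^2e^{-h^2t^2/2}\ll h^{-2}e^{-h^2t^2/4}$, and expand the square. Each integral in \eqref{Vupper} is then
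\[ \ll o(1)+\frac1{h^3}\int_0^1\sum_{m,n>n_0}|a_m-b_m||a_n-b_n|\,e^{-(a_m(\tau)+a_n(\tau))/N}e^{-(a_m(\tau)-a_n(\tau))^2/h^2}\,d\tau, \]
with an absolute constant. The differences $a_m-a_n$ and $b_m-b_n$ do not have opposite signs. Hence $|a_m(\tau)-a_n(\tau)|\ge|s-s'|$, where $(s,s')$ is the closer of the two pairs $(a_m,a_n)$ and $(b_m,b_n)$. With $y=(s+s')/N$, the summand is therefore at most
\[ 2\kappa^2Nye^{-3y/4}e^{-(s-s')^2/h^2}\le4\kappa^2N\left(e^{-y/2}-e^{-y}\right)e^{-(s-s')^2/4h^2}. \]
Comparing this with \eqref{V} for $2N$ in place of $N$, we conclude that for all large $N$
\[ V(N)\le6+c_2\kappa^2K^2\,V(2N), \]
where $c_2$ is absolute. We take $K=13/c_1$, and then $\kappa$ so small that $c_2\kappa^2K^2\le1/2$. Iterating gives $V(N)\le12+2^{-r}V(2^rN)$ for every $r$, and so $V(N)\le12$ by the upper bound in \eqref{Vbounds}. This contradicts the lower bound in \eqref{Vbounds}.
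\end{proof}

\section{Theorem \ref{thm3} and proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

We will deduce Theorem \ref{thm2} from the following result on random sequences. Here $\E$ denotes expectation, and $R(x)$ is defined by \eqref{R} even though the terms need not be in increasing order.

\begin{Theorem}\label{thm3} There exist a constant $0<\eta<1/100$, nondecreasing positive sequences $\alpha_n=n^2+O(n)$ and $\beta_n=n^2+O(n)$, and mutually independent positive random variables $a_n$, $b_n$ which always satisfy
\begin{equation}\label{moves} |a_n-\alpha_n|\le3\alpha_n^{1/2-\eta},\qquad |b_n-\beta_n|\le3\beta_n^{1/2-\eta}, \end{equation}
such that for $x\ge1$
\begin{equation}\label{mean} \E R(x)=\frac\pi4x+O(x^{1/5}). \end{equation}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm2} from Theorem \ref{thm3}]
McDiarmid's inequality \cite{McD} states that if $Z$ is a function of finitely many independent random variables, and altering the $j$th variable changes $Z$ by at most $c_j$, then $|Z-\E Z|\ge t$ has probability at most $2\exp(-2t^2/\sum_jc_j^2)$.

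Let $x$ be a large integer and $H=6x^{1/2-\eta}$. Only terms with $\alpha_m,\beta_n\le2x$ affect $R(y)$ for $y\le x+4H$, and by \eqref{moves} these terms move by at most $H$. Altering $a_m$ therefore changes $R(x)$ by at most
\[ c_m:=\#\{n:|\alpha_m+\beta_n-x|\le2H\}. \]
We always have $\sum_mc_m\le R(x+4H)-R(x-5H)$, and taking expectations gives $\sum_mc_m\ll H$ by \eqref{mean}. Since $(\beta_n)$ has counting function $\sqrt y+O(1)$, we also have
\[ c_m\ll1+\frac{H}{\sqrt{|x-\alpha_m|+H}}. \]
In particular $c_m\ll1$ unless $|x-\alpha_m|\le H^2$, and in that range each interval of length $\sqrt x$ contains $O(1)$ of the $\alpha_m$. Hence
\[ \sum_mc_m^2\ll\sum_mc_m+H+\sum_{1\le j\le\sqrt x}\frac{H^2}{j\sqrt x}\ll H. \]
The same holds for the variables $b_n$. The probability that $|R(x)-\E R(x)|\ge\sqrt H\log x$ is thus $O(x^{-2})$. By the Borel--Cantelli lemma and the monotonicity of $R$, there is an outcome for which
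\[ R(x)=\frac\pi4x+O(x^{1/4-\delta}),\qquad \delta=\eta/3, \]
for all real $x\ge1$.

For this outcome $A(x)$ and $B(x)$ are $\sqrt x+O(1)$. Arranging the terms in order and multiplying them by $\pi/4c$, we obtain real sequences satisfying \eqref{near} and \eqref{saving}. Finally we replace $a_n$ by $\max_{m\le n}(\lceil a_m\rceil+n-m)$, which is a strictly increasing sequence of positive integers, and we do the same for $b_n$. By \eqref{near} we have $a_n-a_m\ge n-m$ once $n-m$ exceeds a constant, so each term has increased by $O(1)$. The new counting function lies between $R(x-O(1))$ and $R(x)$, and so \eqref{near} and \eqref{saving} still hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $c=\pi/4$ in Theorem \ref{thm2}, and for $n\ge1$ put $x_n=-x_{1-n}=\sqrt{a_n}$ and $y_n=-y_{1-n}=\sqrt{b_n}$. The number of points in the disc is $4R(r^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

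Let $\eta$ be a sufficiently small absolute constant, and let $x_0$ be sufficiently large in terms of $\eta$. When $O(\eta)$ appears in an exponent its constant is absolute. Other implied constants may depend on $\eta$, on $x_0$, and on the order of a derivative, but those that determine how large $x_0$ must be do not depend on $x_0$. We put $h(x)=x^{1/2-\eta}$ and fix a smooth even probability density $\rho$ supported in $[-1,1]$.

For $\omega=1$ or $\sqrt2$ we define the set of frequencies
\[ \Xi_\omega:=\left\{\frac{l}{\omega q2^k}:\ k,l,q\in\Z,\ \ k\ge1,\ \ 1\le|l|\le2^{10\eta k},\ \ 1\le q\le2^{10\eta k}\right\}. \]
These two sets are disjoint subsets of $[-1,1]$, and we call their union $\Xi$. By a \emph{packet} of frequency $\xi\in\Xi$ we mean a function $g(x)e(\xi x)$, where $g$ is smooth, is supported in $[|\xi|^{-1},2|\xi|^{-3}]$, and satisfies
\begin{equation}\label{packet} g^{(r)}(x)\ll|\xi|^{9r/8},\qquad r=0,1,2,\ldots, \end{equation}
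uniformly in $\xi$. The derivative of a packet is again a packet. We need two lemmas, whose proofs are given at the end of this section.

\begin{lem}\label{lem1}
{\bf (A)} For $x\ge1$, the number of $\xi\in\Xi$ with $|\xi|\ge1/x$ is $\ll x^{O(\eta)}$.

{\bf (B)} The convolution of two packets of different frequencies is $O(1)$.

{\bf (C)} Let $\sigma(\xi)=(8i\xi)^{-1/2}$, with the principal branch. If $G$ is a packet of frequency $\xi$, then
\[ G*\lambda(x)=\sigma(\xi)G(x)+O(|\xi|^{-3/8}). \]
\end{lem}

\begin{lem}\label{lem2} Let $\omega=1$ or $\sqrt2$. There exist a nondecreasing sequence in $[x_0,\infty)$ with counting function $A_\omega(x)=\sqrt x+O(1)$, and smooth functions $f_\xi$ for $\xi\in\Xi_\omega$, with the following properties. We have $f_\xi(x)=0$ unless
\begin{equation}\label{support} x\ge x_0\qquad\text{and}\qquad x^{-1/2-3\eta}\le|\xi|\le x^{-1/2+3\eta}, \end{equation}
and $f_\xi^{(r)}(x)\ll x^{-r(1-3\eta)}$ for $r\ge0$. Further, uniformly for $x\ge4x_0$ and $|d|\le h(x)$,
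\begin{equation}\label{expansion} \int_{-1}^1A_\omega(x+d+sh(x))\rho(s)\,ds=\sqrt x+\frac d{2\sqrt x}+\sum_{\xi\in\Xi_\omega}f_\xi(x)e(\xi x+\xi d)+O(x^{-1/2+\eta}). \end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(\alpha_n)$ and $(\beta_n)$ be the sequences of Lemma \ref{lem2} for $\omega=1$ and $\omega=\sqrt2$ respectively. Fix a smooth $\phi\ge0$ supported in $[1,2]$ with integral $1$, and let $\phi_\xi(x)=|\xi|^{7/4}\phi(|\xi|^{7/4}x)$. We give each sequence a correction built from the frequencies of the other, by defining
\begin{equation}\label{w} W_\xi(x):=-\frac{\sigma(\xi)}{2\pi i\xi}\phi_\xi(x)e(\xi x),\qquad w_A:=\sum_{\xi\in\Xi_{\sqrt2}}W_\xi,\qquad w_B:=\sum_{\xi\in\Xi_1}W_\xi, \end{equation}
and $d_A(x):=2\sqrt x\,w_A(x)$, $d_B(x):=2\sqrt x\,w_B(x)$. These functions are real since $W_{-\xi}=\overline{W_\xi}$. Each $W_\xi$ is $|\xi|^{1/4}$ times a packet, and $|\xi|\asymp x^{-4/7}$ on its support. By Lemma \ref{lem1} (A) we therefore have, for $x\ge1$ and $r\ge0$,
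\begin{equation}\label{dbound} d_A^{(r)}(x),\ d_B^{(r)}(x)\ll x^{5/14-4r/7+O(\eta)}, \end{equation}
with constants independent of $x_0$.

It follows that $|d_A|\le h$ on $[x_0/2,\infty)$. It also follows that for $|s|\le1$ the map $x\mapsto x+d_A(x)+sh(x)$ is increasing on this interval, with image containing $[x_0,\infty)$. The same is true for $d_B$. Let $s_n$ and $s_n'$ be mutually independent random variables with density $\rho$, and define $a_n,b_n\ge x_0/2$ by
\[ a_n+d_A(a_n)+s_nh(a_n)=\alpha_n,\qquad b_n+d_B(b_n)+s_n'h(b_n)=\beta_n. \]
Then \eqref{moves} holds, and it remains to prove \eqref{mean}.

For $x\ge x_0/2$ we have $a_n\le x$ exactly when $\alpha_n\le x+d_A(x)+s_nh(x)$. Thus $\E A(x)$ is the left side of \eqref{expansion} with $\omega=1$ and $d=d_A(x)$. Put
\[ g_\xi(x)=\begin{cases}f_\xi(x)e(\xi d_A(x)),&\xi\in\Xi_1,\\ f_\xi(x)e(\xi d_B(x)),&\xi\in\Xi_{\sqrt2},\end{cases}\qquad U_\xi(x)=g_\xi(x)e(\xi x), \]
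and let $u_A$ and $u_B$ be the sums of $U_\xi$ over $\Xi_1$ and $\Xi_{\sqrt2}$ respectively. For all $x\ge0$ we then have
\begin{equation}\label{model} \E A(x)=M_A(x)+\varepsilon_A(x),\qquad M_A(x):=\sqrt x+u_A(x)+w_A(x),\qquad \varepsilon_A(x)\ll(1+x)^{-1/2+\eta}, \end{equation}
the estimate being trivial for $x<4x_0$. The same holds with $B$ in place of $A$.

In the range \eqref{support}, the $r$th derivatives of $\xi d_A$ and $\xi d_B$ are $\ll x^{-1/7-4r/7+O(\eta)}$ by \eqref{dbound}. Hence $g_\xi^{(r)}(x)\ll x^{-4r/7}\le|\xi|^{9r/8}$, and $U_\xi$ is a packet. Since $x=|\xi|^{-2+O(\eta)}$ in this range, we also have
\begin{equation}\label{slow} \sup|g_\xi-f_\xi|\ll|\xi|^{2/7-O(\eta)},\qquad \sup|f_\xi'|\ll|\xi|^{2-O(\eta)}. \end{equation}

Now let $x$ be large. The two sequences are independent and $M_A(0)=0$, so
\[ \E R(x)=\E\sum_{b_n\le x}(M_A+\varepsilon_A)(x-b_n)=M_A'*M_B(x)+M_A'*\varepsilon_B(x)+\E\sum_{b_n\le x}\varepsilon_A(x-b_n). \]
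We have $M_A'=\lambda$ on $(0,1]$ and $M_A'(y)\ll y^{-1/2+O(\eta)}$ for $y\ge1$, so the second term is $\ll x^{O(\eta)}$. There are $O(\sqrt x)$ terms $b_n\le x/2$, and $O(1)$ terms in each interval of length $\sqrt x$ in $[x/2,x]$. The third term is therefore $\ll x^\eta+\sum_{1\le j\le\sqrt x}(j\sqrt x)^{-1/2+\eta}\ll x^{\eta}$. We expand the first term, integrating by parts where needed and using $\int_0^x\lambda(y)\sqrt{x-y}\,dy=\pi x/4$. With all convolutions evaluated at $x$, this gives
\begin{equation}\label{full}
\begin{split} \E R(x)=\frac\pi4x&+(u_A*\lambda+u_A*w_B')+(u_B*\lambda+u_B*w_A')\\ &+(w_A+w_B)*\lambda+u_A*u_B'+w_A*w_B'+O(x^{O(\eta)}). \end{split}
\end{equation}

Only packets whose support meets $[0,x]$ contribute to \eqref{full}. For these we have $|\xi|\ge x^{-1/2-3\eta}$ in the case of $U_\xi$ and $|\xi|\ge x^{-4/7}$ in the case of $W_\xi$, and there are $\ll x^{O(\eta)}$ of them. Since $\Xi_1$ and $\Xi_{\sqrt2}$ are disjoint, Lemma \ref{lem1} (B) gives
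\[ u_A*u_B'+w_A*w_B'\ll x^{O(\eta)}. \]
By Lemma \ref{lem1} (C) we have $W_\xi*\lambda\ll|\xi|^{-1/4}$, and hence
\[ (w_A+w_B)*\lambda\ll x^{1/7+O(\eta)}. \]

It remains to treat the two brackets in the first line of \eqref{full}. Pairs of different frequencies again contribute $\ll x^{O(\eta)}$, and we are left with the sum over $\xi$ of $U_\xi*\lambda+U_\xi*W_\xi'$. We have
\[ W_\xi'(y)=-\sigma(\xi)\left(\phi_\xi(y)+\frac{\phi_\xi'(y)}{2\pi i\xi}\right)e(\xi y), \]
and the part containing $\phi_\xi'$ has $L^1$ norm $\ll|\xi|^{1/4}$. By Lemma \ref{lem1} (C),
\[ U_\xi*\lambda(x)+U_\xi*W_\xi'(x)=\sigma(\xi)e(\xi x)\bigl(g_\xi(x)-g_\xi*\phi_\xi(x)\bigr)+O(|\xi|^{-3/8}). \]
Since $\phi_\xi$ is a probability density on $[0,2|\xi|^{-7/4}]$, we see from \eqref{slow} that
\[ g_\xi-g_\xi*\phi_\xi\ll\sup|g_\xi-f_\xi|+|\xi|^{-7/4}\sup|f_\xi'|\ll|\xi|^{1/4-O(\eta)}. \]
As $\sigma(\xi)\ll|\xi|^{-1/2}$, each frequency contributes $\ll|\xi|^{-3/8}\ll x^{3/16+O(\eta)}$. We conclude that $\E R(x)=\pi x/4+O(x^{3/16+O(\eta)})$, which gives \eqref{mean} when $\eta$ is small enough.
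\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
If $\xi=l/(\omega q2^k)$ and $|\xi|\ge1/x$, then $2^k\le x^2$. This proves (A).

For (B), let the frequencies be $\xi\ne\xi'$ with $|\xi'|\le|\xi|$. We claim that
\begin{equation}\label{separation} |\xi-\xi'|\gg|\xi|^{1+O(\eta)}. \end{equation}
This is clear unless $1/2\le\xi'/\xi<1$. In that case, with the obvious notation, $2^k$ and $2^{k'}$ are $\ll|\xi|^{-1-O(\eta)}$, and $q$ and $q'$ are $\ll|\xi|^{-O(\eta)}$. The number $\xi^2-\xi'^2$ is a nonzero rational whose denominator divides $2(qq'2^{\max(k,k')})^2$, and \eqref{separation} follows. If the amplitudes of the packets are $g$ and $\tilde g$, then their convolution has modulus
\[ \left|\int g(y)\tilde g(x-y)e((\xi-\xi')y)\,dy\right|. \]
The integrand is supported in an interval of length at most $2|\xi|^{-3}$. By \eqref{packet} and \eqref{separation}, each integration by parts gains a factor $\ll|\xi|^{1/10}$, and thirty integrations prove (B).

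For (C) we may suppose $\xi>0$, by conjugation. Let $S_0(y)=\lambda(y)e(-\xi y)$, and for $r\ge1$ and $y\ge0$ let
\[ S_r(y)=\frac1{(r-1)!}\int_0^{-i\infty}t^{r-1}S_0(y+t)\,dt. \]
Then $S_r'=-S_{r-1}$ for $y>0$, and $S_1(0)=\sigma(\xi)$. Since $|y+t|\ge|t|$ on the path, we also have $S_r(y)\ll\xi^{1/2-r}$. Writing $G(x)=g(x)e(\xi x)$ and integrating by parts, we obtain
\begin{align*} e(-\xi x)\,G*\lambda(x)&=\int_0^\infty g(x-y)S_0(y)\,dy\\ &=\sum_{r=0}^{23}(-1)^rg^{(r)}(x)S_{r+1}(0)+\int_0^\infty g^{(24)}(x-y)S_{24}(y)\,dy. \end{align*}
The term $r=0$ is $\sigma(\xi)g(x)$. By \eqref{packet} the terms with $r\ge1$ are $\ll\xi^{r/8-1/2}\ll\xi^{-3/8}$, and the last integral is $O(1)$.
\end{proof}

The proof of Lemma \ref{lem2} depends on the following way of rounding a polynomial to integers.

\begin{lem}\label{lem3} Let $g$ be a real polynomial of degree at most $\nu$, and let $q_1,\ldots,q_J$ be distinct primes greater than $\nu+1$, with product $Q$. Then there are functions $\theta_j:\Z\to[-1,1]$, where $\theta_j$ has period $q_j$ and sum zero over a period, such that for every integer $m$ the number
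\[ g(m)+\sum_{j=1}^J\theta_j(m) \]
is within $(1+|m|)^\nu/Q$ of an integer.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem3}]
Rounding the coefficients of $g$ to multiples of $1/Q$ changes $g(m)$ by at most $(1+|m|)^\nu/Q$. By the Chinese remainder theorem the new polynomial is $\sum_jG_j(m)/q_j$, where the $G_j$ have integer coefficients and degree at most $\nu$. We have $\sum_{m=1}^{q_j}m^r\equiv0\pmod{q_j}$ for $0\le r<q_j-1$. Hence the sum of the fractional parts $\{G_j(m)/q_j\}$ over a period is an integer $n_j$ with $0\le n_j<q_j$. Let $\chi_j$ be the indicator function of a union of $n_j$ residue classes modulo $q_j$, and take $\theta_j(m)=\chi_j(m)-\{G_j(m)/q_j\}$. Then $\theta_j$ has sum zero over a period, and $G_j(m)/q_j+\theta_j(m)$ is an integer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
We first round $\sqrt x$ on a series of arithmetic progressions. Let $\nu=\lceil2/\eta\rceil$ and $J=\lceil(\nu+1)/\eta\rceil$. For $i\ge0$ let
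\[ x_{i+1}=x_i+x_i^{1-\eta},\qquad v_i=\omega2^{k_i},\qquad\text{where}\quad 20J\sqrt{x_i}\le2^{k_i}<40J\sqrt{x_i}, \]
so that $v_{i+1}$ is either $v_i$ or $2v_i$. Let $\Gamma_0=v_0\Z$, and let $\Gamma_{i+1}$ be a coset of $v_{i+1}\Z$ contained in $\Gamma_i+v_i/2$. We denote by $t_i(x)$ a point of $\Gamma_i$ nearest to $x$.

Choose $J$ distinct primes $q_{ij}$ in $[x_i^\eta,2x_i^\eta]$; their product is at least $x_i^{\nu+1}$. We apply Lemma \ref{lem3} to the Taylor polynomial of degree $\nu$ of the function $m\mapsto\sqrt{t_i(x_i)+v_im}$. For $|v_im|\le3x_i^{1-\eta}$ the Taylor remainder is $\ll x_i^{1/2-\eta\nu}\ll1/x_i$. We thus obtain integers $n_i(t)$ such that
\begin{equation}\label{rounding} n_i(t)=\sqrt t+\sum_{j=1}^J\theta_{ij}(t)+O(1/x_i),\qquad t\in\Gamma_i,\quad|t-x_i|\le2x_i^{1-\eta}. \end{equation}
Here $\theta_{ij}:\Gamma_i\to[-1,1]$ has period $q_{ij}v_i$ and sum zero over a period. In particular $|n_i(t)-\sqrt t|\le J+1$.

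Next we pass gradually from each progression to the following one. On $[x_i,x_{i+1})$ let $\tau$ be a smooth function with values in $[0,1]$, equal to $0$ on the first third and to $1$ on the last third, with $\tau^{(r)}\ll x_i^{-r(1-\eta)}$. For $y\in[x_i,x_{i+1})$ and real $x$, define the pair $(\iota,t)$, depending on $(y,x)$, by
\begin{equation}\label{choice} (\iota,t)=\begin{cases}(i+1,t_{i+1}(x))&\text{if }|x-t_{i+1}(x)|<\frac12\tau(y)v_{i+1},\\ (i,t_i(x))&\text{otherwise.}\end{cases} \end{equation}
There is no break at $y=x_i$: if $y\ge x_0$ and $|y-x_i|\le\frac14x_i^{1-\eta}$, then $(\iota,t)=(i,t_i(x))$ for all $x$ outside a discrete set.

We define $A_\omega(x)=0$ for $x<x_0$. For $x\ge x_0$ we define $A_\omega(x)=n_\iota(t)$, where we take $y=x$ in \eqref{choice}. To see that this function is nondecreasing on $[x_i,x_{i+1})$, let $t'\in\Gamma_{i+1}$. Since $|\tau'|v_{i+1}<1$, the set of $x$ with $|x-t'|<\frac12\tau(x)v_{i+1}$ is either empty or an interval around $t'$. Also $t'$ lies midway between two points of $\Gamma_i$, so $t_i(x)<t'$ when $x<t'$, and $t_i(x)>t'$ when $x>t'$. Hence $t$ is a nondecreasing function of $x$. Each of its jumps is at least $v_i/2$, and so increases $\sqrt t$ by at least $4J\ge2J+2$. Thus $A_\omega$ is nondecreasing and integer valued. After making it continuous from the right, it is the counting function of a sequence in $[x_0,\infty)$. With $(\iota,t)$ as in \eqref{choice}, let
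\[ P(y,x):=\frac{t-x}{2\sqrt y}+\sum_{j=1}^J\theta_{\iota j}(t). \]
Then $P\ll1$, and by \eqref{rounding} we have, for almost all $x\ge x_0$,
\begin{equation}\label{AP} A_\omega(x)=\sqrt x+P(x,x)+O(x^{-1/2}). \end{equation}

Now fix $y\in[x_i,x_{i+1})$, and let $\chi(x)$ be the indicator function of the first case in \eqref{choice}, which has period $v_{i+1}$. As a function of $x$, $P(y,x)$ is the sum of the $2J+1$ functions
\[ \frac{t-x}{2\sqrt y},\qquad \chi(x)\theta_{i+1,j}(t_{i+1}(x)),\qquad(1-\chi(x))\theta_{ij}(t_i(x)). \]
The first has period $v_{i+1}$, and has mean zero because it is odd about each point of $\Gamma_{i+1}$. Each of the others has period $qv_{i+1}$, where $q$ is the corresponding prime. It also has mean zero, because $q$ is odd and so its translates by $v_{i+1},2v_{i+1},\ldots,qv_{i+1}$ add up to zero almost everywhere. Let $p_\xi(y)$ be the mean value in $x$ of $P(y,x)e(-\xi x)$. We have shown that $p_\xi(y)=0$ unless
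\begin{equation}\label{frequencies} \xi=\frac{l}{qv_{i+1}},\qquad l\ne0, \end{equation}
where $q$ is one of the primes $q_{ij}$, $q_{i+1,j}$.

The functions $t_i$ and $t_{i+1}$ are constant on the two intervals of length $v_{i+1}/2$ adjoining any $t'\in\Gamma_{i+1}$. Put $x=t'+v_{i+1}u$. Then $p_\xi(y)$ is an average over $t'$ of sums of four integrals of the form
\[ e(-\xi t')\int\left(\theta+\frac{v_{i+1}}{2\sqrt y}(u_0-u)\right)e(-\xi v_{i+1}u)\,du. \]
Here $\theta$ and $u_0$ are bounded and independent of $y$, and the limits of integration are among $0$, $\pm\frac12\tau(y)$, $\pm\frac12$. By this and the remark after \eqref{choice}, $p_\xi$ is smooth on $(x_0,\infty)$, and
\begin{equation}\label{pbound} p_\xi^{(r)}(y)\ll\left((1+|\xi|\sqrt y)\,y^{-1+\eta}\right)^r. \end{equation}

We can now prove \eqref{expansion}. Let $x\ge4x_0$ lie in $[x_i,x_{i+1})$, and put $z=x+d+sh(x)$, so that $|z-x|\le2h(x)$. Over such a distance $\tau v_{i+1}$ changes by $O(1)$ within $[x_i,x_{i+1})$, and the ends of this interval are covered by the remark after \eqref{choice}. Hence \eqref{choice} gives the same pair at $(z,z)$ as at $(x,z)$, unless $z$ is within $O(1)$ of one of the points $t'\pm\frac12\tau(x)v_{i+1}$ with $t'\in\Gamma_{i+1}$. This excludes a set of $s$ of measure $\ll1/h(x)=x^{-1/2+\eta}$, and for the remaining $s$ we have $P(z,z)=P(x,z)+O(x^{-1/2})$. Also $\sqrt z=\sqrt x+(z-x)/(2\sqrt x)+O(x^{-1/2})$. Since $\rho$ is even, \eqref{AP} gives
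\[ \int_{-1}^1A_\omega(z)\rho(s)\,ds=\sqrt x+\frac d{2\sqrt x}+\sum_\xi p_\xi(x)\widehat\rho(\xi h(x))e(\xi x+\xi d)+O(x^{-1/2+\eta}), \]
where $\widehat\rho(u)=\int\rho(s)e(us)\,ds$. The frequencies \eqref{frequencies} lie in $O(1)$ progressions with difference $\gg x^{-1/2-\eta}$, and $\widehat\rho$ decays faster than any power. The terms with $|\xi|\ge x^{-1/2+2\eta}$ therefore contribute $O(1/x)$, even in absolute value. Let $\psi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define
\[ f_\xi(x)=p_\xi(x)\,\widehat\rho(\xi h(x))\,\psi(|\xi|x^{1/2-2\eta})\left(1-\psi\left(\frac{x}{2x_0}\right)\right), \]
with $f_\xi(x)=0$ for $x\le2x_0$. If $f_\xi(x)\ne0$, then in \eqref{frequencies} we have $q\ll x^\eta$, $l\ll x^{3\eta}$ and $2^{k_{i+1}}\ge\sqrt x$. Thus $\xi\in\Xi_\omega$, and \eqref{support} and \eqref{expansion} hold. The $r$th derivatives of the last three factors in $f_\xi$ are $\ll x^{-r}$, so the bound for $f_\xi^{(r)}$ follows from \eqref{pbound}.
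\end{proof}

\end{document}
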